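\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[Orthogonality Catastrophe for a Mobile Impurity]{The Orthogonality Catastrophe for a Mobile Impurity in a Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

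\begin{document}
\begin{abstract}
We study an impurity of finite mass in a three-dimensional Bose gas of fixed density. For the ideal gas, we prove that the overlap of the ground states with and without the impurity potential decays like $\exp(-cN^{1/3})$, and we identify $c$ outside a countable set of densities. For the interacting gas in the thermodynamic limit, we prove that the overlap tends to zero with the repulsion between the bosons.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}

Consider $N$ noninteracting bosons and one impurity on the torus $\Lambda=(\R/L\mathbb Z)^3$, with Hamiltonian
\be\label{ham}
H_N=-\kappa\Delta_y+\sum_{j=1}^N\big(-\Delta_{x_j}+V(x_j-y)\big).
\ee
Here $y$ is the position of the impurity and $\kappa>0$ is the boson mass divided by the impurity mass. The potential $V$ is real, bounded, and compactly supported. We keep $\kappa$ and $V$ fixed and take limits along a sequence on which
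$$
L\to\infty,\qquad N/L^3\to\rho\in(0,\infty).
$$

Let $\Psi_N>0$ be the normalized ground state of $H_N$ and $E_N$ its energy. When $V=0$ the ground state is the normalized constant $\Omega$. The overlap
$$
Z_N=\la\Omega,\Psi_N\ra^2
$$
is called the quasiparticle weight, or residue. An orthogonality catastrophe occurs if $Z_N\to0$.

For an impurity held at rest, the ground state is a product and $Z_N$ decays like $\exp(-cN^{1/3})$, see \cite{srs}. An impurity of finite mass correlates the bosons, and the ground state is no longer explicit. In a Fermi gas, the recoil of such an impurity is expected to remove the catastrophe. For bosons, Guenther, Schmidt, Bruun, Gurarie, and Massignan \cite{gsbgm} predicted from a variational ansatz that the catastrophe persists at finite mass, whenever the condensate becomes ideal.

We prove this prediction in two forms: for the ideal gas, with the exact rate, and for an interacting gas whose interaction is removed after the thermodynamic limit.

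\subsection{The ideal gas}
In Sections \ref{sec_path}--\ref{sec_ideal} we assume that, for some $\delta\in(0,1)$,
\be\label{stab}
-\Delta+V\geq\delta(-\Delta)\quad\text{on }L^2(\R^3).
\ee
Every $V\geq0$ qualifies, and so does every attractive well below the threshold for binding. Some such condition is needed: if $-\Delta+V$ has a negative eigenvalue, then all the bosons can bind to the impurity and $E_N\leq-cN$.

Let $h=-(1+\kappa)\Delta+V$ on $\R^3$. The scattering length $\mathfrak a$ of a boson and the impurity is given by
$$
4\pi(1+\kappa)\mathfrak a=\int V-\la V,h^{-1}V\ra.
$$

\begin{proposition}\label{prop_energy}
Assume \eqref{stab}. Then $E(\rho)=\lim E_N$ exists and is a concave function of $\rho$, with $E(0+)=0$ and $E'(0+)=4\pi(1+\kappa)\mathfrak a$. If $V\ne0$ has one sign, then both one-sided derivatives $E'(\rho\pm)$ are nonzero and have that sign, for every $\rho$.
\end{proposition}

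Let $J=[E'(\rho+),E'(\rho-)]$, and let $g_{\min}$ and $g_{\max}$ be the least and greatest values of $|g|$ on $J$. By concavity, $J$ is a single point for all but countably many $\rho$. Denote by $\cN$ the number of bosons outside the constant mode and put
$$
c_0=\sum_{n\in\mathbb Z^3\setminus\{0\}}(2\pi|n|)^{-4}.
$$

\begin{theorem}\label{thm_ideal}
Assume \eqref{stab}. If $E$ is differentiable at $\rho$, then
\be\label{law}
\lim\frac{-\log Z_N}{L}=\lim\frac{\la\Psi_N,\cN\Psi_N\ra}{L}=c_0\,\rho\,E'(\rho)^2.
\ee
For every $\rho$, the limit points of both sequences lie between $c_0\rho\,g_{\min}^4/g_{\max}^2$ and $c_0\rho\,g_{\max}^2$, with the convention $0/0=0$.
\end{theorem}

Thus the mass and the potential affect the rate only through $E'(\rho)$. There is no restriction on the size of $\kappa$ or $\rho$.

\begin{corollary}\label{cor}
Assume \eqref{stab}. If $V\neq0$ has one sign, then for every $\rho$ there are $c,C>0$ such that, for large $N$,
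$$
e^{-CN^{1/3}}\leq Z_N\leq e^{-cN^{1/3}}.
$$
For general $V$, all limit points of $-L^{-1}\log Z_N$ equal
\be\label{dilute}
16\pi^2c_0\,(1+\kappa)^2\mathfrak a^2\rho+o(\rho)\qquad\text{as }\rho\to0.
\ee
\end{corollary}

Second-order perturbation theory at fixed $L$ gives \eqref{dilute} without the factor $(1+\kappa)^2$. So does the best product state $\prod_j\varphi(x_j-y)$, which is the analogue of the ansatz of \cite{gsbgm}. For equal masses, both miss the exponent by a factor of four. The reason appears in Lemma \ref{lem_shift}. The modes of wavelength comparable to $L$ contribute an energy of order $L^{-1}$, while localizing the impurity on a much shorter scale costs $o(L^{-1})$. These modes therefore see no recoil.

\subsection{The weakly interacting gas}
Let $v\geq0$ be continuous, even, and compactly supported, with $v(0)>0$. Add $\lambda\sum_{i<j}v(x_i-x_j)$ to \eqref{ham}, where $\lambda\geq0$. Let $Z_{N,\lambda}$ be the squared overlap of the ground states with and without $V$. In Section \ref{sec_int} we prove the following result, which does not use \eqref{stab}.

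\begin{theorem}\label{thm_int}
Let $V\ne0$ be bounded, compactly supported, and of one sign. If $\lambda=\lambda_L\to0$, however slowly, then $Z_{N,\lambda}\to0$. In particular,
$$
\lim_{\lambda\to0}\ \limsup_{L\to\infty}Z_{N,\lambda}=0.
$$
\end{theorem}

This covers attractive wells of any depth, including those with infinite scattering length. We do not obtain a rate in $\lambda$, and we do not prove that the weight is positive for fixed $\lambda>0$.

\subsection{History of the problem}
Anderson \cite{and} found the orthogonality catastrophe for a static impurity in a Fermi gas, where the decay is a power of $N$; see \cite{gkm} for rigorous bounds. Sun, Rambow, and Si \cite{srs} solved the static problem for ideal bosons.

For a mobile impurity, the loss of quasiparticle weight in the ideal limit was seen in perturbation theory by Christensen, Levinsen, and Bruun \cite{clb}, and with trial states in \cite{ssgd}, \cite{yelp}, and \cite{gsbgm}. The review \cite{mas} describes these calculations. We know of no earlier proof that $Z_N\to0$ for any $\kappa>0$.

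Rigorous work on the many-body Bose polaron has concentrated on scaling limits. My\'sliwy--Seiringer \cite{myse} and Lampart--Triay \cite{latr} obtained the low-lying spectrum in the mean-field and Gross--Pitaevskii regimes, respectively. Lampart--Pickl--Spruck \cite{lps} derived the effective dynamics at high density and large volume. For the effective Bogoliubov--Fr\"ohlich model, which has a positive speed of sound, Hinrichs--Lampart \cite{hila} proved that a stable quasiparticle exists.

Several of our tools come from Nelson's model. These are the pull-through formula, see Fr\"ohlich \cite{fro}, and the path integral expressions for the overlap and the boson number in \cite{lms} and \cite{bhlms}. We localize the impurity as Lieb--Thomas \cite{lith} localize the electron in the strongly coupled polaron, and we use exponential weights in the manner of Agmon \cite{agm}. Duhamel estimates for a potential carried along a Brownian path were developed, in real time, by Beceanu--Soffer \cite{beso}. For $V\geq0$, $E(\rho)$ is also the survival exponent of a particle among moving traps, whose lattice version is studied in \cite{dgrs}.

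The constant in \eqref{law} comes from three further ingredients. One is a sum rule valid for all states of low energy, Lemma \ref{lem_sum}. Another is the energy inequality of Lemma \ref{lem_shift}. The last is the weight \eqref{weight}, for which the Agmon estimate loses nothing at leading order.

\subsection{Notations}
Inner products are antilinear in the first argument. The symbol $\les$ and the constants $c,C$ are uniform in $L$, which is taken large. We write $V_y=V(\cdot-y)$.

For $f$ on $\Lambda$, let $f_\Lambda$ be its mean, $Qf=f-f_\Lambda$, and
$$
\|f\|_*^2=\|\nabla f\|_2^2+|f_\Lambda|^2,\qquad q_y(f)=\|\nabla f\|_2^2+\int V_y|f|^2.
$$
Let $\cP=2\pi\mathbb Z^3\setminus\{0\}$ and $e_p(x)=L^{-3/2}e^{ip\cdot x/L}$ for $p\in\cP\cup\{0\}$. Sums over $p$ run over $\cP$.

The operator $H_N$ acts on $\cH_N=L^2(\Lambda)\otimes L^2_{\rm sym}(\Lambda^N)$. The annihilation operators are $a(f):\cH_N\to\cH_{N-1}$, with $a_p=a(e_p)$. For a one-particle operator $A$ we put $\Gamma(A)=A^{\otimes N}$ and $d\Gamma(A)=\sum_jA_j$. Thus $\cN=d\Gamma(Q)$, and we set $\cK=d\Gamma(-\Delta)$.

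Unless stated otherwise, $B$ and $B'$ are independent Brownian motions in $\R^3$ with generator $\kappa\Delta$, started at $0$. Under $\E_x$, $X$ is a Brownian motion with generator $\Delta$, started at $x$.

\section{Bounds for a fixed path of the impurity}\label{sec_path}

\begin{lemma}\label{lem_coer}
Uniformly in $y$,
\be\label{coer}
\|f\|_{L^2(\supp V_y)}\les\|f\|_*,\qquad q_y(Qf)\geq\tfrac\delta2\|\nabla f\|_2^2.
\ee
Moreover, $|E_N|\leq C$,
\be\label{kin}
-\kappa\Delta_y+\cK\leq C(H_N+C),
\ee
and for every function $b(x,y)$
\be\label{ann}
\|a(bV_y)\Phi\|\les\sup_{x-y\in\supp V}|b(x,y)|\ \|(\cK+1)^{1/2}\Phi\|.
\ee
\end{lemma}

\begin{proof}
The Sobolev inequality $\|Qf\|_6\les\|\nabla f\|_2$ is scale invariant, and it gives the first bound. For any $\epsilon>0$ there is a logarithmic cutoff $\chi\in C_c^\infty(\R^3;[0,1])$, equal to one on $\supp V$, with $\|\nabla\chi\|_3\leq\epsilon$. If $f=Qf$, then by \eqref{stab}
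$$
-\int V|f|^2\leq(1-\delta)\|\nabla(\chi f)\|_2^2\leq(1-\delta)(1+C\epsilon)^2\|\nabla f\|_2^2.
$$
This proves the second bound.

For general $f$ we obtain $q_y(f)\geq\frac\delta4\|\nabla f\|_2^2-C|f_\Lambda|^2$. The second quantization of the form $|f_\Lambda|^2$ is $L^{-3}a_0^*a_0\leq C$, so \eqref{kin} follows. Also $E_N\leq\la\Omega,H_N\Omega\ra\leq C$. Finally, \eqref{ann} is the second quantization of $|\la bV_y,f\ra|^2\les\sup|b|^2\,\|f\|_*^2$.
\end{proof}

For a continuous path $\gamma:[0,T]\to\R^3$, define on $\Lambda$
\be\label{fk}
u_\gamma(x)=\E_x\exp\Big(-\int_0^TV(X_s-\gamma(s))\,ds\Big),
\ee
and write $u_\gamma=(u_\gamma)_\Lambda(1+w_\gamma)$.

\begin{lemma}\label{lem_path}
Uniformly in $\gamma$ and $T$, $\|w_\gamma\|_2^2\les\min(T,L^2)^{3/4}$.
\end{lemma}

\begin{proof}
Let $\theta=\min(T,L^2)$ and $V(t)=V_{\gamma(T-t)}$. Then $u_\gamma=u(T)$, where $\partial_tu=\Delta u-V(t)u$ and $u(0)=1$. Writing $u=u_\Lambda(1+w)$, we have $w(0)=0$, $w=Qw$, and
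$$
\partial_tw=\Delta w-Q\big[V(t)(1+w)\big]+\mu w,\qquad\mu=L^{-3}\int V(t)(1+w).
$$
Put $m=1+\|\nabla w\|_2$. By \eqref{coer}, $\|V(t)(1+w)\|_1\les m$ and $|\mu|\les L^{-3}m$. As long as $\|w\|_2^2\leq L^3$, pairing the equation with $w$ gives
\be\label{en}
\partial_t\|w\|_2^2+c\|\nabla w\|_2^2\leq C.
\ee
By Poincar\'e's inequality this implies $\|w\|_2^2\les\theta$. Hence the condition $\|w\|_2^2\leq L^3$ persists, and
\be\label{mint}
\int_Im^2\,dt\les|I|+\theta\quad\text{for every interval }I\subset[0,T].
\ee
In particular $\int_s^t|\mu|\les L^{-3}(t-s)+L^{-1}$. We also have
$$
\|e^{\tau\Delta}Q\|_{L^1\to L^2}\les\tau^{-3/4}e^{-c\tau/L^2}.
$$
Duhamel's formula then gives, with a smaller $c$,
$$
\|w(t)\|_2\les\int_0^t\tau^{-3/4}e^{-c\tau/L^2}m(t-\tau)\,d\tau.
$$
The integral of the kernel over $[0,T]$ is $O(\theta^{1/4})$. By Minkowski's inequality and \eqref{mint},
$$
\int_{T-\theta}^T\|w\|_2^2\,dt\les\theta^{3/2}.
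$$
If $\theta\geq1$, there is therefore $t\in[T-\theta^{3/4},T]$ with $\|w(t)\|_2^2\les\theta^{3/4}$, and \eqref{en} carries this bound to time $T$. If $\theta\leq1$, the bound $\|w\|_2^2\les\theta$ suffices.
\end{proof}

We also need the corresponding objects on $\R^3$, whose definitions do not require \eqref{stab}. Let $U_\gamma$ be given by \eqref{fk} on $\R^3$, and let $U_{\gamma,s}$ be the same function for the piece of $\gamma$ over $[s,T]$. Then
\be\label{duh}
1-U_\gamma=\int_0^Te^{s\Delta}\big(V_{\gamma(s)}U_{\gamma,s}\big)\,ds,\qquad c_V\leq U_{\gamma,s}\leq e^{T\|V\|_\infty}.
\ee
The lower bound is Jensen's inequality, with
$$
c_V=\exp\Big(-\int_0^\infty\big\|e^{t\Delta}|V|\big\|_\infty\,dt\Big)>0.
$$
Define
$$
\cW_T(\gamma)=\int_{\R^3}(1-U_\gamma)\,dx,\qquad G_\rho(T)=\E\,e^{-\rho\cW_T(B)}.
$$

\begin{proof}[Proof of Proposition \ref{prop_energy}]
Given the path of the impurity, the bosons evolve independently. By the Feynman--Kac formula and translation invariance, $G_N(T):=\la\Omega,e^{-TH_N}\Omega\ra$ satisfies
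\be\label{GN}
G_N(T)=\E\,(u_B)_\Lambda^N,\qquad G_N(2T)=\E\big[(u_B)_\Lambda^N(u_{B'})_\Lambda^N(1+\xi)^N\big],
\ee
where $\xi=L^{-3}\la w_B,w_{B'}\ra$. The second formula computes $\|e^{-TH_N}\Omega\|^2$. By Lemma \ref{lem_path},
\be\label{xi}
|\xi|\les L^{-3}\min(T,L^2)^{3/4}.
\ee
Hence $|\log G_N(2T)-2\log G_N(T)|\leq CNL^{-3}T^{3/4}$, where $C$ depends only on $V$. Summing over the times $2^nT$,
$$
|E_N+T^{-1}\log G_N(T)|\leq CNL^{-3}T^{-1/4}.
$$

Fix $T$. By \eqref{duh} and its analogue on $\Lambda$, $L^3(1-(u_\gamma)_\Lambda)$ is bounded uniformly in $\gamma$ and converges to $\cW_T(\gamma)$. Thus $G_N(T)\to G_\rho(T)$. It follows that $E_N$ converges, and that its limit satisfies
\be\label{ET}
|E(\rho)+T^{-1}\log G_\rho(T)|\leq C\rho\,T^{-1/4}.
\ee
By H\"older's inequality $-\log G_\rho(T)$ is concave in $\rho$, hence so is $E$.

Dividing \eqref{ET} by $\rho$ and letting $\rho\to0$, we find $E(0+)=0$ and $E'(0+)=\lim_{T\to\infty}T^{-1}\E\cW_T(B)$. Since $X-B$ has generator $(1+\kappa)\Delta$, we have $\E\cW_T(B)=\int(1-e^{-Th}1)$. Therefore
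$$
\frac d{dT}\E\cW_T(B)=\int V-\int_0^T\la V,e^{-sh}V\ra\,ds\longrightarrow4\pi(1+\kappa)\mathfrak a.
$$

Finally, suppose that $V\ne0$ has one sign. By \eqref{duh}, $\cW_T$ has the same sign and $|\cW_T|\geq c_V\|V\|_1T$ for every path. All difference quotients of $E$ then have that sign and have modulus at least $c_V\|V\|_1$.
\end{proof}

The same formulas bound the overlap from below.

\begin{proposition}\label{prop_jensen}
$-\log Z_N\leq\la\Psi_N,\cN\Psi_N\ra+C$.
\end{proposition}

\begin{proof}
Let $\E_T$ denote expectation over $(B,B')$ with the normalized weight from the second formula in \eqref{GN}. With $\Phi_T=e^{-TH_N}\Omega/\|e^{-TH_N}\Omega\|$, we have
$$
\frac{G_N(T)^2}{G_N(2T)}=\E_T(1+\xi)^{-N},\qquad\la\Phi_T,\cN\Phi_T\ra=\E_T\frac{N\xi}{1+\xi}.
$$
By \eqref{xi}, $N\xi^2\les1$, so $N\log(1+\xi)\leq N\xi/(1+\xi)+C$. Apply Jensen's inequality and let $T\to\infty$ at fixed $L$. The two left-hand sides converge to $Z_N$ and $\la\Psi_N,\cN\Psi_N\ra$.
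\end{proof}

\section{States of low energy}\label{sec_low}

Call a bounded sequence of vectors $\Phi=\Phi_L\in\cH_N$ \emph{minimizing} if
$$
\la\Phi,(H_N-E_N)\Phi\ra\to0.
$$
Such sequences form a vector space, and by \eqref{kin} their kinetic energy is bounded. Consequently, for fixed $p$, multiplication by $e^{ip\cdot y/L}$ preserves them.

As in \cite{lnss}, we label the occupation number basis by the occupations of the nonzero modes alone. This identifies $\cH_N$ with the subspace $\{\cN\leq N\}$ of $L^2(\Lambda)\otimes\mathcal F$, where $\mathcal F$ is the Fock space over $QL^2(\Lambda)$. Then $\cH_{N-1}\subset\cH_N$, the operator $a_0$ becomes $\sqrt{N-\cN}$, and
$$
a(V_y)=a(QV_y)+L^{-3/2}\Big(\int V\Big)a_0.
$$
Suppose that $\la\Phi,(\cK+1)\Phi\ra$ is bounded. Since $\cN\leq L^2\cK$ and $(\sqrt N-\sqrt{N-\cN})^2\leq\cN$,
\be\label{a0}
\|L^{-3/2}a_0\Phi-\sqrt\rho\,\Phi\|\to0.
\ee
Separating the constant mode in $d\Gamma(V_y)$ and using \eqref{ann}, we obtain
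\be\label{exc}
\la\Phi,H_N\Phi\ra=\la\Phi,H^\perp\Phi\ra+2\sqrt\rho\,\Re\la\Phi,a(QV_y)\Phi\ra+\rho\|\Phi\|^2\int V+o(1).
\ee
Here $H^\perp=-\kappa\Delta_y+d\Gamma(Q(-\Delta+V_y)Q)$. This operator does not depend on $N$, commutes with $\cN$, and is nonnegative by \eqref{coer}. By \eqref{exc} and Proposition \ref{prop_energy}, a minimizing sequence for $H_{N-1}$ is also minimizing for $H_N$.

\begin{lemma}\label{lem_sum}
If $\Phi$ is minimizing and $\|\Phi\|=1$, then every limit point of $\la\Phi,a(V_y)\Phi\ra$ belongs to $\sqrt\rho\,J$.

If $\Phi_1$ and $\Phi_2$ are minimizing and $p$ is fixed, then
\be\label{bil}
L^{3/2}|\la\Phi_1,a(V_ye_p)\Phi_2\ra|\leq\sqrt\rho\,g_{\max}\|\Phi_1\|\|\Phi_2\|+o(1).
\ee
\end{lemma}

\begin{proof}
Pass to a subsequence on which $\la\Phi,H^\perp\Phi\ra\to\beta$ and $\la\Phi,a(QV_y)\Phi\ra\to\zeta$. By \eqref{a0}, $\la\Phi,a(V_y)\Phi\ra$ tends to $\zeta_0=\zeta+\sqrt\rho\int V$.

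Given $z=|z|e^{i\alpha}\neq0$, let $N'=\lfloor|z|^2L^3\rfloor$. We use
$$
\Phi'=1_{\{\cN\leq N'\}}e^{-i\alpha\cN}\Phi
$$
as a trial state for $H_{N'}$. Because $\la\Phi,\cN\Phi\ra\les L^2$, we have $\|\Phi'\|\to1$ and
$$
\la\Phi',a(QV_y)\Phi'\ra=e^{-i\alpha}\la1_{\{\cN<N'\}}\Phi,a(QV_y)\Phi\ra\to e^{-i\alpha}\zeta.
$$
The expectation of $H^\perp$ does not increase. Hence \eqref{exc}, at density $|z|^2$, gives
$$
E(|z|^2)\leq\beta+2\Re(\bar z\zeta)+|z|^2\int V.
$$
Equality holds at $z=\sqrt\rho$, since $\Phi$ is minimizing. Subtracting, for small $\epsilon\in\mathbb C$,
$$
E(|\sqrt\rho+\epsilon|^2)-E(\rho)\leq2\Re(\bar\epsilon\zeta_0)+O(|\epsilon|^2).
$$
For imaginary $\epsilon$ the left-hand side is $O(|\epsilon|^2)$, so $\Im\zeta_0=0$. Real $\epsilon$ of either sign then gives $\sqrt\rho\,E'(\rho+)\leq\zeta_0\leq\sqrt\rho\,E'(\rho-)$.

Next, pass to a subsequence on which the $2\times2$ matrices $\la\Phi_i,a(V_y)\Phi_j\ra$ and $\la\Phi_i,\Phi_j\ra$ converge, to $A$ and $D$ respectively. Apply the first part to linear combinations of $\Phi_1$ and $\Phi_2$, using \eqref{ann} for those whose norm tends to zero. It follows that $A$ is Hermitian and $\pm A\leq\sqrt\rho\,g_{\max}D$. Therefore
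$$
|A_{12}|\leq\sqrt\rho\,g_{\max}\sqrt{D_{11}D_{22}},
$$
which is \eqref{bil} for $p=0$. For other $p$, we have $L^{3/2}e_p(x)=e^{ip\cdot y/L}+O(L^{-1})$ on $\supp V_y$. The error is controlled by \eqref{ann}, and the phase is absorbed into $\Phi_1$.
\end{proof}

We now improve a minimizing sequence by localizing the impurity and deforming the condensate around the center of localization.

\begin{lemma}\label{lem_shift}
Let $(d_p)_{p\in\cP}$ be real, even, and rapidly decreasing. Let $\Phi$ be minimizing, with $\|\Phi\|=1$ and $\la\Phi,a(V_y)\Phi\ra\to\sqrt\rho\,g$. Put $x_p=L^{-1/2}\|a_p\Phi\|$. Then
$$
L\la\Phi,(H_N-E_N)\Phi\ra\geq\rho\sum_p\frac{2gd_p-d_p^2}{|p|^2}-2\sqrt{N/L^3}\sum_p|d_p|x_p-o(1).
$$
\end{lemma}

\begin{proof}
Let
$$
\phi(x)=-L^{-1}\sum_pd_p|p|^{-2}e^{ip\cdot x/L},\qquad\phi_z=\phi(\cdot-z).
$$
This function is real and has mean zero. It satisfies $\|\nabla^j\phi\|_2\les L^{1/2-j}$ and $\|\nabla^j\phi\|_\infty\les L^{-1-j}$. Define a skew-adjoint operator on $L^2(\Lambda)$ by
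$$
R_zf=f_\Lambda\phi_z-L^{-3}\la\phi_z,f\ra.
$$
By Poincar\'e's inequality, $L^{-3}|\la\phi_z,f\ra|\les L^{-3/2}\|f\|_*$. Moreover,
$$
R_z^2f=-L^{-3}\big(f_\Lambda\|\phi\|_2^2+\la\phi_z,f\ra\phi_z\big).
$$
Thus $R_z=O(L^{-1/2})$ and $R_z^2=O(L^{-2})$ as operators in the norm $\|\cdot\|_*$, and
$$
\|e^{R_z}f-f-f_\Lambda\phi_z\|_*\les L^{-3/2}\|f\|_*.
$$
The form $q_y$ is bounded in this norm, so
\be\label{rot}
\begin{aligned}
q_y(e^{R_z}f)={}&q_y(f)+2\Re\big(\overline{f_\Lambda}\,\la(-\Delta+V_y)\phi_z,f\ra\big)\\
&+|f_\Lambda|^2\|\nabla\phi\|_2^2+O(L^{-3/2})\|f\|_*^2.
\end{aligned}
\ee

Let $\ell=L^{5/8}$. Take a smooth, real, even $\chi$ supported in $\{|x|\leq\ell\}$, with $\int\chi^2=1$ and $\|\nabla\chi\|_2\les\ell^{-1}$. Because $\chi$ is even,
$$
\|\chi^2*\phi-\phi\|_*\les\ell^2\|\nabla^3\phi\|_2\les L^{-5/4}.
$$
Average \eqref{rot} against $\chi(y-z)^2\,dz$. At a cost of $O(L^{-5/4})\|f\|_*^2$, we may replace $\phi_z$ by $\phi_y$, and then $V_y\phi_y$ by $\phi(0)V_y$.

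Now put $\Phi_z=\chi(y-z)\Gamma(e^{R_z})\Phi$. The unitary operator $\Gamma(e^{R_z})$ does not depend on $y$. Hence
$$
\int\|\Phi_z\|^2\,dz=1,\qquad\int\|\nabla_y\Phi_z\|^2\,dz=\|\nabla_y\Phi\|^2+\|\nabla\chi\|_2^2.
$$
Integrate the inequality $\la\Phi_z,(H_N-E_N)\Phi_z\ra\geq0$ over $z$. Second quantization of the averaged form \eqref{rot} yields
$$
\begin{aligned}
0\leq{}&\la\Phi,(H_N-E_N)\Phi\ra+2L^{-3/2}\Re\big\la a_0\Phi,\,a\big(-\Delta\phi_y+\phi(0)V_y\big)\Phi\big\ra\\
&+NL^{-3}\|\nabla\phi\|_2^2+CL^{-5/4}.
\end{aligned}
$$
By \eqref{a0}, $L^{-3/2}\la a_0\Phi,a(V_y)\Phi\ra\to\rho g$. Furthermore, $\|a_0\Phi\|\leq\sqrt N$ and
$$
L\phi(0)=-\sum_p\frac{d_p}{|p|^2},\qquad L\|\nabla\phi\|_2^2=\sum_p\frac{d_p^2}{|p|^2},
$$
$$
L\|a(\Delta\phi_y)\Phi\|\leq\sum_p|d_p|x_p.
$$
Multiplying by $L$ gives the result.
\end{proof}

\section{The overlap for the ideal gas}\label{sec_ideal}

\begin{proof}[Proof of Theorem \ref{thm_ideal}]
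By Proposition \ref{prop_jensen}, it suffices to prove
\begin{align}
\limsup L^{-1}\la\Psi_N,\cN\Psi_N\ra&\leq c_0\rho\,g_{\max}^2,\label{up}\\
\liminf L^{-1}(-\log Z_N)&\geq c_0\rho\,g_{\min}^4/g_{\max}^2.\label{low}
\end{align}

We begin with \eqref{up}. The bosonic ground state is also the ground state without symmetry. Adding a particle in the constant mode to $\Psi_{N-1}$ thus shows that $E_N\leq E_{N-1}+CL^{-3}$. Commuting $a_p$ through $H_N$ gives
$$
(H_{N-1}-E_N+|p|^2L^{-2})\,a_p\Psi_N=-a(V_ye_p)\Psi_N.
$$
Let $\Phi_p=L^{-1/2}a_p\Psi_N$. Pairing with this vector,
\be\label{pull}
\begin{aligned}
L^2\la\Phi_p,(H_{N-1}-E_{N-1})\Phi_p\ra&+(|p|^2-C/L)\|\Phi_p\|^2\\
&\leq L^{3/2}|\la\Phi_p,a(V_ye_p)\Psi_N\ra|.
\end{aligned}
\ee
By \eqref{ann}, the right-hand side is at most $C\|\Phi_p\|$. Hence $\|\Phi_p\|\les|p|^{-2}$ uniformly in $p$, and each $\Phi_p$ is minimizing. Inserting \eqref{bil} into \eqref{pull} gives
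$$
\limsup\|\Phi_p\|\leq\sqrt\rho\,g_{\max}|p|^{-2}.
$$
Since $L^{-1}\la\Psi_N,\cN\Psi_N\ra=\sum_p\|\Phi_p\|^2$, dominated convergence proves \eqref{up}.

For \eqref{low} we may assume $g_{\min}>0$. Given $\sigma>0$, let
\be\label{weight}
s_p=\big(1-e^{-\sigma|p|^2}\big)^{1/2},\qquad\omega_p=\partial_\sigma\log s_p^2=|p|^2\,\frac{1-s_p^2}{s_p^2}.
\ee
Define $S$ by $Se_0=e_0$ and $Se_p=s_pe_p$, and put
$$
F(\sigma)=\|\Gamma(S)\Psi_N\|^2,\qquad\Phi=F(\sigma)^{-1/2}\,\Gamma(S)\Psi_N,\qquad x_p=L^{-1/2}\|a_p\Phi\|.
$$
Then $\partial_\sigma\log F=L\sum_p\omega_px_p^2$ and $F(\infty)=1$. Also $F\geq Z_N$, because $\Gamma(S)\Omega=\Omega$. Therefore
$$
-L^{-1}\log Z_N\geq\int_0^\infty\sum_p\omega_px_p^2\,d\sigma.
$$
We claim that, for each fixed $\sigma$,
\be\label{claim}
\liminf\sum_p\omega_px_p^2\geq\rho\,\frac{g_{\min}^4}{g_{\max}^2}\,\Sigma,\qquad\Sigma:=\sum_p\frac{1-s_p^2}{|p|^2}.
\ee
Since $\int_0^\infty\Sigma\,d\sigma=c_0$, Fatou's lemma then gives \eqref{low}.

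From now on constants may depend on $\sigma$. To prove \eqref{claim}, pass to a subsequence that realizes the lower limit. We may assume that $\sum_p\omega_px_p^2\leq C$ on it.

Let $\widetilde H_N$ be $H_N$ with $V_y$ replaced by $SV_yS^{-1}$. As $\Gamma(S)$ commutes with all the Laplacians,
$$
\widetilde H_N\Phi=E_N\Phi.
$$
For $f\in H^1(\Lambda)$, write $f_\pm=(S^{\pm1}-1)f$. Then
\be\label{split}
\Re\la f,SV_yS^{-1}f\ra=\la f,V_yf\ra+\Re\la f_++f_-,V_yf\ra+\Re\la f_+,V_yf_-\ra.
\ee
The sums $\sum_p|s_p^{\pm1}-1|^2/\omega_p$ are finite, so by the Cauchy--Schwarz inequality
\be\label{sup}
\|f_\pm\|_\infty^2\les L^{-3}\sum_p\omega_p|\la e_p,f\ra|^2\les L^{-1}\|\nabla f\|_2^2.
\ee
The last two terms of \eqref{split} are thus $O(L^{-1/2})\|f\|_*^2$. By \eqref{kin},
\be\label{real}
\Re\widetilde H_N\geq H_N-CL^{-1/2}(H_N+C),
\ee
and likewise for $N-1$. It follows that $\Phi$ is minimizing.

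Next,
$$
(\widetilde H_{N-1}-E_N+|p|^2L^{-2})\,a_p\Phi=-s_p\,a(S^{-1}V_ye_p)\Phi.
$$
The right-hand side has norm $O(L^{-3/2})$, because $|\la V_ye_p,S^{-1}f\ra|\les L^{-3/2}\|f\|_*$. Pair this identity with $L^{-1}a_p\Phi$ and use \eqref{real}. For each fixed $p$, we find that the bounded sequence $L^{-1/2}a_p\Phi$ is minimizing too.

We can now estimate the energy of $\Phi$ to order $L^{-1}$. Use \eqref{split} in the identity $\Re\la\Phi,(\widetilde H_N-E_N)\Phi\ra=0$. By the first inequality in \eqref{sup}, the last term contributes $O(L^{-2}\sum_p\omega_px_p^2)=O(L^{-2})$. Thus
$$
\la\Phi,(H_N-E_N)\Phi\ra=-\sum_p\frac{(1-s_p)^2}{s_p}\Re\la a_p\Phi,a(V_ye_p)\Phi\ra+O(L^{-2}).
$$
Apply \eqref{bil} to each term. By \eqref{ann}, $L|\la a_p\Phi,a(V_ye_p)\Phi\ra|\les x_p\les\omega_p^{-1/2}$, and $\sum_p(1-s_p)^2\omega_p^{-1/2}$ is finite. Dominated convergence therefore gives
\be\label{excess}
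L\la\Phi,(H_N-E_N)\Phi\ra\leq\sqrt\rho\,g_{\max}\sum_p\frac{(1-s_p)^2}{s_p}x_p+o(1).
\ee

By Lemma \ref{lem_sum}, on a further subsequence $\la\Phi,a(V_y)\Phi\ra\to\sqrt\rho\,g$ with $g\in J$. Let $g_0$ be the point of $J$ nearest to zero, so that $gg_0\geq g_0^2=g_{\min}^2$. Apply Lemma \ref{lem_shift} with $d_p=g_0(1-s_p)$. We have $2gd_p-d_p^2\geq g_{\min}^2(1-s_p^2)$, and $\sum_p|d_p|x_p$ is bounded. Hence
\be\label{gain}
L\la\Phi,(H_N-E_N)\Phi\ra\geq\rho\,g_{\min}^2\Sigma-2\sqrt\rho\,g_{\max}\sum_p(1-s_p)x_p-o(1).
\ee
Combine \eqref{excess} and \eqref{gain}, using $(1-s)^2/s+2(1-s)=(1-s^2)/s$:
$$
\begin{aligned}
\rho\,g_{\min}^2\Sigma&\leq\sqrt\rho\,g_{\max}\sum_p\frac{1-s_p^2}{s_p}x_p+o(1)\\
&\leq\sqrt\rho\,g_{\max}\,\Sigma^{1/2}\Big(\sum_p\omega_px_p^2\Big)^{1/2}+o(1).
\end{aligned}
$$
This is \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $V\neq0$ has one sign, then $g_{\min}>0$ by Proposition \ref{prop_energy}. By concavity, both $E'(\rho+)$ and $E'(\rho-)$ tend to $4\pi(1+\kappa)\mathfrak a$ as $\rho\to0$. Both assertions now follow from Theorem \ref{thm_ideal}.
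\end{proof}

\section{The overlap for the weakly interacting gas}\label{sec_int}

In this section $V\neq0$ has one sign, and \eqref{stab} is not assumed.

Start independent Brownian motions $X_j^\infty$, with generator $\Delta$, from a Poisson process of intensity $\rho$ in $\R^3$. Put
$$
W_t^\infty=\sum_jV(X_j^\infty(t)-B_t),\qquad Y_T^\infty=\int_0^TW^\infty_t\,dt.
$$
Then $\E[e^{-Y_T^\infty}\mid B]=e^{-\rho\cW_T(B)}$. Applying this identity and \eqref{duh} to multiples of $V$, we see that $Y_T^\infty$ has exponential moments of all orders, locally uniformly in $T$. Define
$$
E_*=\inf_{T>0}\big(-T^{-1}\log G_\rho(T)\big)\in[-\infty,\infty).
$$

\begin{proposition}\label{prop_atom}
If $E_*>-\infty$, then $\inf_{T>0}e^{E_*T}G_\rho(T)=0$.
\end{proposition}

\begin{proof}
We first show, by Davies's method \cite{dav}, that for $\theta\in\R^3$ and $s\leq T$
\be\label{gauss}
\E\big[e^{\theta\cdot B_s}e^{-\rho\cW_T(B)}\big]\leq e^{-E_*T+\kappa|\theta|^2s}.
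\ee

If $V\geq0$, then \eqref{stab} holds. Let $H_N^\theta$ be $H_N$ with $\nabla_y$ replaced by $\nabla_y+\theta$. Its real part is $H_N-\kappa|\theta|^2$, so
$$
\E\big[e^{\theta\cdot B_s}(u_B)_\Lambda^N\big]=\la\Omega,e^{-sH_N^\theta}e^{-(T-s)H_N}\Omega\ra\leq e^{-E_NT+\kappa|\theta|^2s}.
$$
Let $L\to\infty$. Since $E(\rho)\geq E_*$ by \eqref{ET}, we obtain \eqref{gauss}.

If $V\leq0$, work in the $L^2$ space of the Poisson process. The independent Brownian motions define a self-adjoint contraction semigroup $P_t$ on this space. It commutes with the unitary group of translations, whose generator we call $\mathsf p$. The configuration seen from $B_t$, weighted by $e^{\theta\cdot B_t}$, evolves by the normal semigroup
$$
e^{-tA_\theta}=P_t\,e^{\kappa t(\theta+i\mathsf p)^2},\qquad\Re A_\theta=A_0-\kappa|\theta|^2.
$$
Let $W^{(n)}=\max(W_0^\infty,-n)$, a bounded function of the configuration. For bounded $f$, the Feynman--Kac formula gives
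$$
\la f,e^{-t(A_0+W^{(n)})}f\ra\leq\|f\|_\infty^2\,G_\rho(t)\leq\|f\|_\infty^2\,e^{-E_*t}\quad\text{for all }t.
$$
Such $f$ are dense, so $A_0+W^{(n)}\geq E_*$ by the spectral theorem. Hence
$$
\la1,e^{-s(A_\theta+W^{(n)})}e^{-(T-s)(A_0+W^{(n)})}1\ra\leq e^{-E_*T+\kappa|\theta|^2s}.
$$
Monotone convergence as $n\to\infty$ gives \eqref{gauss}.

Suppose now that $G_\rho(T)\geq ze^{-E_*T}$ for all $T$, with $z>0$. Let $\widehat{\mathbb P}$ be the law of $B$ with the normalized weight $e^{-\rho\cW_T(B)}$. By \eqref{gauss}, $\widehat\E e^{\theta\cdot B_s}\leq z^{-1}e^{\kappa|\theta|^2s}$. Hence there is $K$, independent of $s$ and $T$, such that
\be\label{diff}
\widehat{\mathbb P}\big(|B_s|\leq K\sqrt s\big)\geq\tfrac12.
\ee
Split a path over $[0,2T]$ at its midpoint into two paths $B$ and $B'$. Then $\cW_{2T}=\int(1-U_BU_{B'})$, and therefore
$$
\frac{G_\rho(2T)}{G_\rho(T)^2}=\widehat\E\otimes\widehat\E\,\exp\big(\rho\la1-U_B,1-U_{B'}\ra\big).
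$$
Since $V$ has one sign, \eqref{duh} gives
$$
\la1-U_B,1-U_{B'}\ra\geq c_V^2\int_0^T\!\!\int_0^T\big\la|V_{B_s}|,e^{(s+s')\Delta}|V_{B'_{s'}}|\big\ra\,ds\,ds'.
$$
By \eqref{diff}, for $s,s'\geq1$ the expectation of the integrand is at least $c(s+s')^{-3/2}$. Jensen's inequality now yields $G_\rho(2T)/G_\rho(T)^2\geq e^{c\sqrt T}$ for large $T$. This contradicts $G_\rho(2T)/G_\rho(T)^2\leq z^{-2}$.
\end{proof}

Let $\psi>0$ be the normalized ground state of the gas without the impurity. Let $(X_j(t))_{j\leq N}$ be the stationary reversible diffusion on $\Lambda^N$ with invariant density $\psi^2$ and generator
$$
\sum_j\big(\Delta_j+2\nabla_j\log\psi\cdot\nabla_j\big).
$$
We take it independent of $B$ and put
$$
W_t=\sum_jV(X_j(t)-B_t),\qquad Y_T=\int_0^TW_t\,dt.
$$
Since $\psi$ is translation invariant, the law of $(W_t)$ does not depend on $B_0$. Identify $\Lambda$ with the cube centered at the origin, and let $\eta_L=\sum_j\delta_{X_j(0)}$. The next lemma is proved in the appendix.

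\begin{lemma}\label{lem_poisson}
Let $\lambda_L\to0$. Then $\eta_L$ converges in law to the Poisson process of intensity $\rho$, and $\eta_L(A)^2$ is uniformly integrable for each bounded set $A$. For each $T$, $Y_T$ converges in law to $Y_T^\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_int}]
Start $B$ from the uniform distribution on $\Lambda$, so that $\mathbf X_t=(B_t,X(t))$ is stationary and reversible. Let $\Psi$ be the positive normalized ground state with the impurity, and let $\mathcal E$ be the shift of the ground state energy caused by $V$. The function $F=L^{3/2}\Psi/\psi$ satisfies
$$
\E F(\mathbf X_0)^2=1,\qquad\E F(\mathbf X_0)=Z_{N,\lambda}^{1/2}.
$$
By the Feynman--Kac formula, $M_t=e^{\mathcal Et-Y_t}F(\mathbf X_t)$ is a martingale, and $\E e^{-Y_T}\leq e^{-\mathcal ET}$. Lemma \ref{lem_poisson} and Fatou's lemma then give $\limsup\mathcal E\leq E_*$. Fix $T>0$ and a real number $b>E_*$. For large $L$ we have $\mathcal E\leq b$.

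When $V\leq0$ we have no uniform bound on the exponential moments of $Y_T$, so we use a cutoff. For $n\geq2$, take a smooth $\chi:\R\to[0,1]$, equal to one on $[-n,n]$ and supported in $[-2n,2n]$, with $|\chi'|\leq1$. By the martingale property,
\be\label{mart}
Z_{N,\lambda}^{1/2}=\E[\chi(Y_T)M_T]-\int_0^T\E[\chi'(Y_t)W_tM_t]\,dt.
\ee

The first term is at most $e^{bT}\|k\|_2$, where $k=\E[\chi(Y_T)e^{-Y_T}\mid\mathbf X_T]$. By reversibility and the Markov property,
$$
\|k\|_2^2=\E\big[\chi(Y_T)\chi(Y_{2T}-Y_T)e^{-Y_{2T}}\big]\leq\E\min(e^{-Y_{2T}},e^{4n}).
$$
By Lemma \ref{lem_poisson}, $\limsup\|k\|_2^2\leq G_\rho(2T)$.

The integrand in \eqref{mart} is bounded in absolute value by $e^{bt}\|\chi'(Y_t)e^{-Y_t}W_t\|_2$. Choose $\vartheta\in C_c(\R^3)$ with $\vartheta\geq|V|$. Then $|W_t|\leq\sum_j\vartheta(X_j(t)-B_t)$, and this sum has the law of $\int\vartheta\,d\eta_L$. Let $\nu$ be the integral of $\vartheta$ against the Poisson process. Splitting according to whether the sum exceeds $n$ and using Lemma \ref{lem_poisson}, we get
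$$
\limsup\|\chi'(Y_t)e^{-Y_t}W_t\|_2\leq n\big\|e^{-Y_t^\infty}1_{\{|Y_t^\infty|\geq n\}}\big\|_2+e^{2n}\big\|\nu1_{\{\nu\geq n\}}\big\|_2.
$$
For fixed $n$, the norm on the left is bounded uniformly in $t$ and $L$, so this bound may be integrated in $t$. Both $\nu$ and $Y_t^\infty$ have all exponential moments. Hence the right-hand side tends to zero as $n\to\infty$, uniformly in $t\leq T$.

We conclude that
$$
\limsup Z_{N,\lambda}\leq e^{2bT}G_\rho(2T).
$$
If $E_*=-\infty$, let $b\to-\infty$. Otherwise let $b\downarrow E_*$ and apply Proposition \ref{prop_atom}. This proves the first assertion. The iterated limit follows by a diagonal argument.
\end{proof}

\appendix
\section{The Poisson limit}

\begin{proof}[Proof of Lemma \ref{lem_poisson}]
Comparison with the constant trial state gives
\be\label{trial}
\sum_j\|\nabla_j\psi\|_2^2\les\lambda L^3,\qquad\int\psi^2\sum_{i\neq j}v(x_i-x_j)\leq N^2L^{-3}\int v.
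\ee
For $\lambda=0$ these bounds hold because $\psi$ is constant. Given a nonzero $\vartheta\in C_c(\R^3)$ with $\vartheta\geq0$ and a configuration $\eta=\sum_j\delta_{x_j}$, put
$$
\Xi(\eta)=\sum_{i\neq j}\vartheta(x_i)v(x_i-x_j).
$$
This is continuous in the vague topology. By translation invariance,
\be\label{pair}
\limsup\E\,\Xi(\eta_L)\leq\rho^2\int\vartheta\int v.
\ee
If $\vartheta\geq1$ on $A$, then $\eta(A)^2\leq C_A(1+\Xi(\eta))$. To see this, cover $A$ by finitely many small cubes and use $v(0)>0$. Hence $\eta_L$ is tight. Pass to a subsequence converging in law to some $\eta$. This process is stationary, has intensity $\rho$, and has locally finite second moments.

Fix $\alpha\in\R$, $f\in C_c^\infty(\R^3;[0,1])$, and a continuous path $\gamma$. On $\Lambda$, solve
$$
\partial_tr_L+\Delta r_L+i\alpha V_{\gamma(t)}r_L=0,\qquad r_L(T)=1-f,
$$
and let $r$ be the solution on $\R^3$. By the Feynman--Kac and Duhamel formulas, $|r_L|\leq1$ and $\|\nabla r_L(t)\|_1\leq C$ for $0\leq t\leq T$. Moreover, $1_\Lambda(1-r_L(0))\to1-r(0)$ in $L^1(\R^3)$.

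Condition on $B=\gamma$ and apply It\^o's formula to $e^{i\alpha Y_t}\prod_jr_L(t,X_j(t))$. This is permitted because $\partial_tr_L$ and $\nabla^2r_L$ belong to every $L^q$ with $q<\infty$. Only the drift $2\nabla_j\log\psi$ contributes to the time derivative of the expectation. By translation invariance, the integral of $\psi|\nabla_j\psi|$ over all variables but $x_j$ is a constant, at most $L^{-3}\|\nabla_j\psi\|_2$. By \eqref{trial}, the derivative is therefore bounded by
$$
2\sum_j\int\psi|\nabla_j\psi|\,|\nabla r_L(t,x_j)|\les L^{-3}\sum_j\|\nabla_j\psi\|_2\les\sqrt\lambda.
$$
On functions of modulus at most one, the map $\varphi\mapsto\E\prod_j\varphi(X_j(0))$ is Lipschitz in $L^1$, with constant $N/L^3$. We may thus pass to the limit:
\be\label{limit}
\lim\E\Big[e^{i\alpha Y_T}\prod_j\big(1-f(X_j(T))\big)\,\Big|\,B=\gamma\Big]=\E\prod_{x\in\eta}r(0,x).
\ee

Take $\alpha=0$. Since the diffusion is stationary, for every $T$
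$$
\E\prod_{x\in\eta}(1-f(x))=\E\prod_{x\in\eta}\big(1-e^{T\Delta}f(x)\big).
$$
As in Dobrushin's theorem \cite{dob}, this forces $\eta$ to be a mixed Poisson process. Indeed, $\|e^{T\Delta}f\|_\infty\to0$ as $T\to\infty$. By the mean ergodic theorem, $\int e^{T\Delta}f\,d\eta\to\varrho\int f$ in $L^2$, where $\varrho$ is the sample density of $\eta$. Both sides therefore equal $\E\exp(-\varrho\int f)$.

Consequently $\E\,\Xi(\eta)=\E\varrho^2\int\vartheta\int v$. Fatou's lemma and \eqref{pair} give $\E\varrho^2\leq\rho^2=(\E\varrho)^2$. Thus $\varrho=\rho$, and $\eta$ is Poisson. It also follows that $\E\,\Xi(\eta_L)\to\E\,\Xi(\eta)$. Hence $\Xi(\eta_L)$ is uniformly integrable, and so is $\eta_L(A)^2$.

Finally, take $f=0$ in \eqref{limit}. The right-hand side is then $\E[e^{i\alpha Y_T^\infty}\mid B=\gamma]$. Integrating over $\gamma$ proves that $Y_T$ converges in law to $Y_T^\infty$.
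\end{proof}

\end{document}
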